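\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\qgr}{\operatorname{\mathsf{qgr}}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Ordered Grothendieck groups of coherent algebras]{The ordered Grothendieck group of a coherent graded algebra of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finitely generated connected graded algebra that is left coherent and has finite global dimension. Its Hilbert series is $1/f(t)$ for a polynomial $f$, and $K_0(\qgr(A))=\bZ[t^{\pm1}]/(f)$. When $A$ is regular of global dimension two and not noetherian, Sisodia and Smith showed that a non-zero class is the class of an object exactly when it is positive at the smallest positive root $\theta$ of $f$. We study the order for arbitrary $A$. The closed cone spanned by the classes of objects is cut out by finitely many linearly independent inequalities, each attached to a positive real root of $f$. If those roots are less than $1$, as they are for every domain that is not left Ore, then every class satisfying the strict inequalities is the class of an object. For algebras of exponential growth this gives a necessary and sufficient condition for the single inequality at $\theta$ to be enough. The condition holds for families of regular algebras of every global dimension at least two, and fails for certain coherent domains.
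\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix a field $k$. Throughout, $A=k\oplus A_1\oplus A_2\oplus\cdots$ is a finitely generated, infinite dimensional, graded $k$-algebra of finite global dimension. We assume $A$ is {\sf left coherent}: its finitely generated graded left ideals are finitely presented. The finitely presented graded left $A$-modules then form an abelian category $\gr(A)$. Its quotient $\qgr(A)$ by the finite dimensional modules plays the part of the coherent sheaves on a non-commutative projective variety.

The group $K_0(\qgr(A))$ can be read off from the Hilbert series of $A$. This paper is about the harder question of which of its elements are classes of objects.

\subsection{}
Each $M\in\gr(A)$ has a finite resolution by finitely generated free modules. Its Hilbert series is therefore $H_M(t)=q_M(t)H_A(t)$ with $q_M\in\bZ[t^{\pm1}]$. Taking $M=k$ gives $H_A=1/f$, where $f=q_k$ is a polynomial with $f(0)=1$. Localization and d\'evissage, as in \cite[\S2]{MS} and \cite[\S2]{SS}, identify $K_0(\qgr(A))$ with
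$$
K:=\bZ[t,t^{-1}]/(f),\qquad [M]\mapsto q_M .
$$
We use the same letter for a Laurent polynomial and its class. By Gauss's lemma $K$ is torsion-free.

A class is {\sf effective} if it equals $[M]$ for some $M\in\gr(A)$. Thus $p$ is effective when the coefficients of $p/f$ eventually agree with the Hilbert function of a finitely presented module. The effective classes form a submonoid $K^+$ that generates $K$ and satisfies $tK^+=K^+$. We write $x\le y$ if $y-x\in K^+$.

Let $\theta$ be the radius of convergence of $H_A$. Then $0<\theta\le1$, and $\theta<1$ exactly when $A$ has exponential growth. Pringsheim's theorem \cite[Thm.~IV.6]{FS} says that a power series with non-negative coefficients and finite radius of convergence $R$ is singular at $R$. So $\theta$ is the smallest positive root of $f$.

\subsection{Regular algebras of global dimension two}\label{ssect.two}
Let $B$ be regular of global dimension two, with no condition on its growth, and let $d_1\le\cdots\le d_g$ be the degrees of its minimal generators. By Zhang \cite{Zh}, $B$ is a domain, it is noetherian only when $g=2$, and
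\begin{equation}\label{eq.fB}
1/H_B=f_B(t)=1-t^{d_1}-\cdots-t^{d_g}+t^d,\qquad d=d_1+d_g.
\end{equation}
Piontkovski \cite{Pi} proved that $B$ is coherent. For $g\ge3$ and $\gcd\{d_i\}=1$, Sisodia and Smith \cite[Thm.~1.1]{SS} proved that
\begin{equation}\label{eq.SS}
K^+=\{p \mid p(\theta)>0\}\cup\{0\}.
\end{equation}
They construct the required modules by hand, using the particular form of (\ref{eq.fB}).

\subsection{}
Sisodia's thesis \cite{Si} adds the weighted free algebras, and gives conditions under which the same computation applies to other algebras. For finitely presented monomial algebras, $\qgr$ is that of a path algebra \cite{HS}, so $K_0$ is a stationary dimension group \cite{Sm}. Such groups can be analysed by Perron--Frobenius theory \cite{Ha}, and the case of polynomial growth is worked out in \cite{Ho}. We know of no earlier description of the order that applies to a general $A$.

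\subsection{}
A {\sf state} is a group homomorphism $\lambda:K\to\bR$ that is non-negative on $K^+$. We do not normalize states. A root $z$ of $f$ gives a homomorphism $\ev_z:K\to\bC$, $p\mapsto p(z)$. Define
$$
\Sigma:=\{s>0 \mid f(s)=0 \text{ and } q_M(s)\ge0\text{ for all }M\in\gr(A)\}.
$$
A positive root $s$ belongs to $\Sigma$ exactly when $\ev_s$ is a state.

\subsection{The main result and remarks}

\begin{thm}\label{thm.main}
The smallest element of $\Sigma$ is $\theta$. There are integers $m_s\ge1$ and linearly independent states $\lambda_{s,j}$, for $s\in\Sigma$ and $j\in\bZ/m_s\bZ$, with the following properties.
\begin{enumerate}
\item Every state is a non-negative combination of the $\lambda_{s,j}$.
\item $\sum_j\lambda_{s,j}=\ev_s$ and $\lambda_{s,j}(tx)=s\lambda_{s,j+1}(x)$ for $x\in K$. The polynomial $1-(t/s)^{m_s}$ divides $f$ in $\bR[t]$.
\item If $\lambda_{s,j}(x)>0$ for all $s$ and $j$, then a positive multiple of $x$ is effective.
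\item If $\Sigma\subset(0,1)$ and $\lambda_{s,j}(x)>0$ for all $s$ and $j$, then $x$ itself is effective.
\end{enumerate}
\end{thm}

Effective classes satisfy the weak inequalities $\lambda_{s,j}\ge0$. So when $\Sigma\subset(0,1)$, the theorem decides the effectivity of every class off the boundary of a polyhedral cone. Nothing is assumed about the relations of $A$, or about the multiplicities and arguments of the roots of $f$.

\subsubsection{}\label{sssect.ore}
If $A$ has a free left ideal with homogeneous basis in degrees $e_1,\dots,e_n$, then $1-\sum t^{e_i}$ is effective, so $\sum s^{e_i}\le1$ for $s\in\Sigma$. Hence $\Sigma\subset(0,1]$ if $A$ is a domain, and $\Sigma\subset(0,1)$ if $A$ has a free graded left ideal of rank two.

Call a graded domain {\sf left Ore} if any two non-zero homogeneous elements have a non-zero common left multiple. Part (4) applies to every domain that is not left Ore. A left Ore domain has a graded division ring of fractions $E$, which is flat as a right $A$-module. In that case $q_M(1)=\dim_E(E\otimes_AM)\ge0$ and $f(1)=0$. Thus a domain is left Ore if and only if $1\in\Sigma$.

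\subsubsection{}
We can now say exactly when the inequality at $\theta$ is enough.

\begin{cor}\label{cor.iff}
Suppose $\theta<1$. The following are equivalent:
\begin{enumerate}
\item every $p$ with $p(\theta)>0$ is effective;
\item every $p$ with $p(\theta)>0$ has an effective positive multiple;
\item $\Sigma=\{\theta\}$ and $m_\theta=1$.
\end{enumerate}
Assume these hold. If $\theta$ is a simple root and is the only root of $f$ in $(0,1]$, then (\ref{eq.SS}) holds. If $f$ is irreducible, then (\ref{eq.SS}) holds and $K\cong\bZ[\theta]\subset\bR$ as ordered groups.
\end{cor}

An {\sf extension} of a connected graded algebra $R$ will mean one of two things: a graded Ore extension $R[z;\sigma,\delta]$ with $\sigma$ an automorphism, or a connected graded algebra $R'$ with a homogeneous normal non-zero-divisor $z$ such that $R'/(z)=R$. In both cases $\deg z>0$.

\begin{cor}\label{cor.classes}
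Suppose $\theta<1$. Every $p$ with $p(\theta)>0$ is effective in each of the following cases.
\begin{enumerate}
\item[(a)] $A$ is a domain, $f$ has no root in $(\theta,1]$, and $1-(t/\theta)^m$ divides $f$ for no $m\ge2$.
\item[(b)] $A$ has a free graded left ideal $J$ such that $H_{A/J}(\theta)<\infty$ and the degrees of a homogeneous basis of $J$ have greatest common divisor $1$.
\item[(c)] $A$ is obtained by finitely many extensions from an algebra $B$ as in \S\ref{ssect.two} with $g\ge3$ and $\gcd\{d_i\}=1$.
\end{enumerate}
\end{cor}

The theorem of Sisodia and Smith is case (c) with no extensions, combined with Corollary \ref{cor.iff}. Case (c) also contains regular algebras of every larger global dimension (\S\ref{ex.regular}), among them the non-noetherian coherent $3$-Calabi--Yau algebras of \cite{HVZ}.

\begin{cor}\label{cor.irred}
Let $A$ be a domain whose generators have degrees with greatest common divisor $1$. Suppose $\theta<1$ and $f$ is irreducible. Then $K\cong\bZ[\theta]$, and a non-zero element is effective if and only if it is positive under each of the real embeddings $\theta\mapsto s$, $s\in\Sigma$. If $\theta^{-1}$ is a Pisot or Salem number, then $K\cong\bZ[\theta]\subset\bR$ as ordered groups.
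\end{cor}

\subsubsection{}
One might hope that the conditions of Corollary \ref{cor.iff} always hold, at least for domains. They do not, and neither $\Sigma$ nor the $m_s$ can be removed from Theorem \ref{thm.main}. For a suitable fixed $f$ of any degree, every set of roots containing $\theta$ occurs as $\Sigma$ (\S\ref{ex.monomial}). There is a coherent domain of global dimension two with $m_\theta=2$ (\S\ref{ex.period}). There is also a coherent domain generated in degree one with $\Sigma=\{\theta,1\}$ and $\theta<1$ (\S\ref{ex.ore}).

\subsubsection{}
We leave three things open. First, we do not know whether the hypothesis $\Sigma\subset(0,1)$ is needed in (4), although \S\ref{ex.poly} treats domains of polynomial growth. Second, we determine the effective classes on the boundary only in special cases. Third, we do not know whether $\Sigma=\{\theta\}$ for every coherent regular algebra. For domains of global dimension three generated in degree one, \S\ref{ex.three} reduces this to a question about the Ore condition.

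\subsection{}
The proof of Theorem \ref{thm.main} starts from the next result.

\begin{prop}\label{prop.simplex}
The cone of states is generated by finitely many linearly independent states.
\end{prop}

We prove it in \S\ref{sect.simplex} from the fact that the additive functions on an abelian category form a lattice. That fact is not new. It is \cite[Lemma 7.2]{Ma}, and it has an older counterpart for von Neumann regular rings \cite{GH}. The main work of this paper is Theorem \ref{thm.main}(4).

\section{Proof of Theorem \ref{thm.main} modulo Proposition \ref{prop.simplex}}

\subsection{Notation}
Let $V=K\otimes\bR=\bR[t^{\pm1}]/(f)$ and $D=\deg f$. Any $D$ consecutive powers of $t$ form a basis of $V$. We regard $K$ as a subgroup of $V$ and states as linear functionals on $V$.

\begin{lem}
The smallest element of $\Sigma$ is $\theta$.
\end{lem}
\begin{proof}
Let $M\in\gr(A)$ and $0<s<\theta$. The series $H_M(s)$ converges because $M$ is a quotient of a finitely generated free module. Since $f(s)>0$, we get $q_M(s)=f(s)H_M(s)\ge0$. Now let $s\to\theta$.
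\end{proof}

\subsection{The proof of (1) and (2)}
By Proposition \ref{prop.simplex}, the cone of states has finitely many extremal rays, and they are linearly independent. They are permuted by the automorphism $\lambda\mapsto\lambda\circ t$ of that cone.

Take an orbit of length $m$, and a non-zero $\lambda$ on one of its rays. Then $\lambda\circ t^m=s^m\lambda$ for some $s>0$. The states $\lambda_j:=s^{-j}\lambda\circ t^j$, $j\in\bZ/m\bZ$, span the rays of the orbit, and $\lambda_j\circ t=s\lambda_{j+1}$.

For $\zeta^m=1$, the functional $\mu_\zeta:=\sum_j\zeta^{-j}\lambda_j$ is non-zero and satisfies $\mu_\zeta\circ t=\zeta s\,\mu_\zeta$. Hence $\mu_\zeta(p)=\mu_\zeta(1)\,p(\zeta s)$ for all Laurent polynomials $p$, and so $f(\zeta s)=0$. Thus $1-(t/s)^m$ divides $f$. Since $\mu_1$ is a non-zero state, we can rescale $\lambda$ so that $\mu_1=\ev_s$. In particular $s\in\Sigma$.

Different orbits give different numbers $s$, by linear independence. Conversely, let $s'\in\Sigma$. Then $\ev_{s'}$ is an eigenvector with eigenvalue $s'$, and it lies in the span of the eigenvectors $\mu_\zeta$ of all the orbits. So $s'=\zeta s$ for some orbit, which forces $s'=s$. The orbits are therefore indexed by $\Sigma$, and (1) and (2) follow. \hfill$\square$

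\subsection{The proof of (3)}
Let $C\subset V$ be the convex cone generated by $K^+$. Its dual is the cone of states, so by (1) its closure is $\{w\mid\lambda_{s,j}(w)\ge0\text{ for all }s,j\}$. The given $x$ is an interior point of this closure, so $x\in C$. By Carath\'eodory's theorem, $x$ is a non-negative combination of linearly independent elements of $K^+$. The coefficients are rational because all the vectors involved lie in $K\otimes\bQ$. Clearing denominators proves (3). \hfill$\square$

\subsection{}
For the rest of this section we assume $\Sigma\subset(0,1)$.

Write $V=U\oplus U'$, where $U$ and $U'$ are $t$-stable and the eigenvalues of $t$ have modulus $<1$ on $U$ and modulus $\ge1$ on $U'$. Let $\rho:V\to U$ be the projection. The operator $t^n$ tends to $0$ on $U$ as $n\to\infty$. Each $\lambda_{s,j}$ vanishes on $U'$, because it kills the image of $t^{m_s}-s^{m_s}$, and that operator is invertible on $U'$.

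We will show that one fixed effective class absorbs every class that is small in $U$, and that the effective classes are dense in a convex cone in $U$. Let $|f|$ denote the sum of the absolute values of the coefficients of $f$.

\begin{lem}\label{lem.digits}
Let $\gamma>1$ and $n\ge0$. There is a neighbourhood $W$ of $0$ in $U$ such that every $y\in K$ with $\rho(y)\in W$ is a finite sum
$$
y=\sum_{i\ge n}c_it^i,\qquad c_i\in\bZ,\quad |c_i|\le\gamma^i+|f|.
$$
\end{lem}
\begin{proof}
Let $\Omega\subset V$ consist of the images of the real polynomials $r=\sum_{i\ge n}r_it^i$ with $|r_i|\le\gamma^i$. It is a convex neighbourhood of $0$.

Let $w\in U'$. The coordinates of $t^{-N}w$ in the basis $1,t,\dots,t^{D-1}$ grow at most polynomially in $N$. They are therefore at most $\gamma^N$ in absolute value for some $N\ge n$, and multiplying by $t^N$ shows that $w\in\Omega$. So $U'\subset\Omega$. By convexity, $W+U'\subset\Omega$ for $W:=\frac12(\Omega\cap U)$.

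Now suppose $\rho(y)\in W$, and represent $y$ by $p\in\bZ[t^{\pm1}]$. Then $p=r+fh$ with $r$ as above and $h\in\bR[t^{\pm1}]$. In $\bR((t))$ we have $h=p/f-r/f$. Since $f(0)=1$, the series $p/f$ has integer coefficients and $r/f$ has no terms of degree less than $n$. So the coefficients of $h$ in degrees less than $n$ are integers.

Obtain $h_0$ from $h$ by rounding each coefficient down to an integer. Then
$$
p-fh_0=r+f\cdot(h-h_0)
$$
represents $y$. The left-hand side has integer coefficients. The right-hand side has no terms of degree less than $n$, and its coefficients satisfy the stated bound.
\end{proof}

\begin{lem}\label{lem.absorb}
There are $u\in K^+$ and a neighbourhood $W$ of $0$ in $U$ such that $u+y\in K^+$ whenever $y\in K$ and $\rho(y)\in W$.
\end{lem}
\begin{proof}
Choose a common multiple $e$ of the $m_s$ such that $3s^e<1$ for all $s\in\Sigma$. Put $w=1+t+\cdots+t^{e-1}$. By (2), $\lambda_{s,j}(t^i)=s^i\lambda_{s,j+i}(1)$ and $\sum_j\lambda_{s,j}(1)=1$. Hence $\lambda_{s,j}(w)>0$, and
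$$
\lambda_{s,j}(w-3t^ew)=(1-3s^e)\lambda_{s,j}(w)>0.
$$
By (3), some positive multiple $u$ of $w$ satisfies $u\ge t^eu+2t^eu$. Applying this repeatedly to the last term gives, for every $l\ge1$,
$$
u\;\ge\;\sum_{a=1}^l2^{a-1}t^{ae}u+2^lt^{le}u\;\ge\;\sum_{i=e}^{(l+1)e-1}2^{\lfloor i/e\rfloor-1}t^i .
$$
Let $\gamma=2^{1/(2e)}$. Choose $n\ge e$ such that $\gamma^i+|f|\le2^{\lfloor i/e\rfloor-1}$ for all $i\ge n$, and take $W$ from Lemma \ref{lem.digits}. If $\rho(y)\in W$, then taking $l$ large shows that $u+y$ dominates a non-negative integer combination of powers of $t$.
\end{proof}

\begin{lem}\label{lem.cut}
Let $v\in K^+$ and $n\in\bZ$. Then $v=v_1+\cdots+v_l$, where $0\le v_a\le t^{i_a}$ for some integers $i_a\ge n$.
\end{lem}
\begin{proof}
Write $v=[M]=[M_{\ge n}]$. The module $M_{\ge n}$ lies in $\gr(A)$, so it is generated by finitely many homogeneous elements, of degrees $i_1,\dots,i_l\ge n$. Adjoining them one at a time gives a filtration of $M_{\ge n}$ in $\gr(A)$. Its $a$-th factor is a quotient of $A(-i_a)$.
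\end{proof}

\begin{prop}\label{prop.dense}
The closure $Q$ of $\rho(K^+)$ in $U$ is
$$
\{w\in U\mid\lambda_{s,j}(w)\ge0\text{ for all }s,j\}.
$$
\end{prop}
\begin{proof}
The set $Q$ is a closed submonoid of $U$ with $tQ=Q$. So $L:=Q\cap(-Q)$ is a closed subgroup with $tL=L$. Its identity component $L^0$ is a $t$-stable linear subspace, and $L/L^0$ is discrete. If $w\in L$, then $t^nw\to0$, so $t^nw\in L^0$ for large $n$, and hence $w\in L^0$. Thus $L$ is a linear subspace.

Fix a norm on $\ol U:=U/L$, and write $\ol v$ for the image of $v\in K$ in $\ol U$. Since $Q+L=Q$, the set $Q$ is the preimage of a closed submonoid $\ol Q\subset\ol U$, and $\ol Q\cap(-\ol Q)=\{0\}$.

\underline{Claim:} For each $\epsilon>0$ there is an $n$ such that $\|\ol v\|<\epsilon$ whenever $0\le v\le t^i$ for some $i\ge n$.

\underline{Proof of Claim:} Suppose not. Then there are $v_n\in K$ and $i_n\ge n$ with $0\le v_n\le t^{i_n}$ and $\|\ol{v_n}\|\ge\epsilon$. Let $b_n\ge0$ be the largest integer such that $\|t^{b_n}\ol{v_n}\|\ge\epsilon$. It exists because $t^b\to0$. Then
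$$
\epsilon\le\|t^{b_n}\ol{v_n}\|\le\|t^{-1}\|\,\epsilon ,
$$
so a subsequence of $t^{b_n}\ol{v_n}$ converges to some non-zero $w\in\ol Q$. The classes $t^{i_n+b_n}-t^{b_n}v_n$ are effective, and along the same subsequence their images converge to $-w$. So $w\in\ol Q\cap(-\ol Q)$, a contradiction. $\lozenge$

We now use the rounding argument familiar from the lemmas of Steinitz and Shapley--Folkman. Let $v\in K^+$, $0\le\alpha\le1$, and $\epsilon>0$. By Lemma \ref{lem.cut} and the Claim, $v=v_1+\cdots+v_l$ with $v_a\in K^+$ and $\|\ol{v_a}\|<\epsilon$. The polytope
$$
\Big\{c\in[0,1]^l\;\Big|\;\sum_ac_a\ol{v_a}=\alpha\ol v\Big\}
$$
contains $(\alpha,\dots,\alpha)$, so it has a vertex $c$. The vectors $\ol{v_a}$ with $0<c_a<1$ are linearly independent, since otherwise $c$ could be moved in two opposite directions inside the polytope. So there are at most $D$ of them. The sum of the $v_a$ with $c_a=1$ is therefore an effective class whose image is within $D\epsilon$ of $\alpha\ol v$. Since $\epsilon$ was arbitrary, $\alpha\ol v\in\ol Q$.

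It follows that $\alpha Q\subset Q$ for $0\le\alpha\le1$. As $Q$ is also closed under addition, it is a closed convex cone. A linear functional on $U$ that is non-negative on $Q$ becomes a state when composed with $\rho$. The proposition now follows from (1) and the separating hyperplane theorem.
\end{proof}

\subsection{The proof of (4)}
Suppose $\lambda_{s,j}(x)>0$ for all $s$ and $j$. Take $u$ and $W$ from Lemma \ref{lem.absorb}. Since $\rho(t^nu)\to0$, there is an $n$ such that $\lambda_{s,j}(x-t^nu)>0$ for all $s$ and $j$.

The set $t^nW$ is a neighbourhood of $0$ in $U$. By Proposition \ref{prop.dense}, there is a $v\in K^+$ such that $y:=x-t^nu-v$ satisfies $\rho(y)\in t^nW$. Then $u+t^{-n}y\in K^+$ by Lemma \ref{lem.absorb}, and so
$$
x=v+t^n(u+t^{-n}y)
$$
is effective. \hfill$\square$

\section{Proof of Proposition \ref{prop.simplex}}\label{sect.simplex}

\subsection{}
For homomorphisms $\kappa,\lambda:K\to\bR$, write $\kappa\le\lambda$ if $\lambda-\kappa$ is a state. We abbreviate $\lambda([M])$ to $\lambda(M)$. The next lemma is the case of \cite[Lemma 7.2]{Ma} that we need. We include its short proof.

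\begin{lem}\label{lem.meet}
Given states $\lambda$ and $\mu$, there is a state $\nu\le\lambda,\mu$ such that every homomorphism $\kappa\le\lambda,\mu$ satisfies $\kappa\le\nu$.
\end{lem}
\begin{proof}
Put $\phi(M)=\min\{\lambda(M),\mu(M)\}$ and
$$
\nu(M)=\inf\sum_{i=1}^l\phi(M^i/M^{i-1}),
$$
where the infimum is over all filtrations $0=M^0\subset\cdots\subset M^l=M$ in $\gr(A)$.

Let $N\subset M$ be a submodule in $\gr(A)$. Splicing filtrations shows that $\nu(M)\le\nu(N)+\nu(M/N)$. Conversely, a filtration of $M$ induces filtrations of $N$ and $M/N$, and each factor $P$ of the first is an extension of the corresponding factors $P'$ and $P''$ of the other two. Since $\phi(P)\ge\phi(P')+\phi(P'')$, we get $\nu(M)\ge\nu(N)+\nu(M/N)$.

So $\nu$ is additive. Since $0\le\nu\le\phi$, it vanishes on finite dimensional modules and defines a state below $\lambda$ and $\mu$. Finally, if $\kappa\le\lambda,\mu$, then $\kappa(M)=\sum\kappa(M^i/M^{i-1})\le\sum\phi(M^i/M^{i-1})$ for every filtration. Hence $\kappa\le\nu$.
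\end{proof}

\begin{lem}\label{lem.riesz}
If $\lambda,\mu_1,\dots,\mu_n$ are states and $\lambda\le\sum\mu_i$, then $\lambda=\sum\lambda_i$ for some states $\lambda_i\le\mu_i$.
\end{lem}
\begin{proof}
Let $\lambda_1$ be the state that Lemma \ref{lem.meet} assigns to $\lambda$ and $\mu_1$. The homomorphism $\lambda-\sum_{i>1}\mu_i$ is below both $\lambda$ and $\mu_1$, so it is below $\lambda_1$. Thus $\lambda-\lambda_1$ is a state below $\sum_{i>1}\mu_i$, and we can use induction on $n$.
\end{proof}

\subsection{}
The states form a closed convex cone in the finite dimensional space $V^*$. It contains no line because $K^+$ spans $V$. It is therefore generated by its extremal rays, and it remains to show that these are linearly independent.

A non-trivial linear relation among distinct extremal rays has coefficients of both signs. It therefore gives an inequality $\lambda\le\mu_1+\cdots+\mu_n$ between non-zero extremal states, with no $\mu_i$ proportional to $\lambda$. Write $\lambda=\sum\lambda_i$ as in Lemma \ref{lem.riesz}. Some $\lambda_i$ is non-zero. It lies below both $\lambda$ and $\mu_i$, so by extremality it is proportional to both. This is a contradiction. \hfill$\square$

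\section{Proofs of the corollaries}

\subsection{}\label{ssect.parts}
For $m\ge1$ and an integer polynomial $h$, the {\sf parts} of $h$ modulo $m$ are the sums of those terms of $h$ whose exponents lie in a given residue class modulo $m$. If $1-(t/s)^m$ divides $h$, then every part of $h$ modulo $m$ vanishes at $s$. Indeed, each part evaluated at $s$ is a linear combination of the numbers $h(\zeta s)$ with $\zeta^m=1$.

\subsection{The proof of Corollary \ref{cor.iff}}
Theorem \ref{thm.main}(4) gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. Assume (2). Every state is then non-negative on the rational points of the half-space $\ev_\theta>0$, so it is a multiple of $\ev_\theta$. Hence there is only one $\lambda_{s,j}$, which is (3).

To obtain (\ref{eq.SS}), we must show that $q_M(\theta)=0$ implies $[M]=0$. If $f$ is irreducible, then $\ev_\theta$ is injective on $K$, so this is clear. Its image is $\bZ[\theta^{\pm1}]$, which equals $\bZ[\theta]$ because $f(0)=1$.

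In the other case we argue as in \cite[\S2]{SS}. If $q_M(\theta)=0$, then $H_M=q_M/f$ has no pole in $(0,1]$. By Pringsheim's theorem its radius of convergence exceeds $1$. Its coefficients are integers, so $M$ is finite dimensional. \hfill$\square$

\subsection{The proof of Corollary \ref{cor.classes}}
In each case we verify condition (3) of Corollary \ref{cor.iff}.

(a) This follows from \S\ref{sssect.ore} and Theorem \ref{thm.main}(2).

(b) Let $e_1,e_2,\dots$ be the degrees of the basis of $J$. For $0<s<\theta$ we have $1-\sum s^{e_i}=f(s)H_{A/J}(s)$. Letting $s\to\theta$ gives $\sum\theta^{e_i}=1$. In particular, all $e_i$ are positive, as otherwise $J=A$ and the greatest common divisor would be $0$.

For every finite set $I$ of indices, the class $1-\sum_{i\in I}t^{e_i}$ is effective. So $\sum s^{e_i}\le1$ for $s\in\Sigma$, and hence $\Sigma=\{\theta\}$.

Put $c_j=\lambda_{\theta,j}(1)$, so that $\lambda_{\theta,j}(t^n)=\theta^nc_{j+n}$. The same effective classes give
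$$
c_j\ge\sum_i\theta^{e_i}c_{j+e_i}.
$$
The right-hand side is a weighted average. So if $c_j$ is minimal, then so is every $c_{j+e_i}$. The $e_i$ generate $\bZ/m_\theta\bZ$, so all the $c_j$ are equal. Then all the $\lambda_{\theta,j}$ are equal, and linear independence gives $m_\theta=1$.

(c) An extension multiplies the reciprocal of the Hilbert series by $1-t^{\deg z}$. So $f$ and $f_B$ have the same roots, with the same multiplicities, in the open unit disc. We have $f_B(0)=1$ and $f_B(1)=2-g<0$. By Descartes' rule of signs, $\theta$ is a simple root of $f_B$ and is its only root in $(0,1]$.

Since $f_B(1)\ne0$, the domain $B$ is not left Ore (\S\ref{sssect.ore}). So it has a free graded left ideal of rank two. This property passes from $R$ to any extension $R'$:
\begin{itemize}
\item If $R'$ is an Ore extension, it is free as a right $R$-module, so the same two elements generate a free left ideal of $R'$.
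\item If $R=R'/(z)$, lift the two elements to homogeneous $w_1,w_2\in R'$. In a non-trivial homogeneous relation $a_1w_1+a_2w_2=0$, both $a_i$ lie in $zR'$. Cancelling $z$ gives a non-trivial relation of smaller degree, so there is no such relation.
\end{itemize}
Hence $\Sigma\subset(0,1)$, and so $\Sigma=\{\theta\}$.

Let $m=m_\theta$. Then $1-(t/\theta)^m$ divides $f_B$, so every part of $f_B$ modulo $m$ vanishes at $\theta$. If $m\nmid d$, one of these parts is $t^d-\sum_{d_i\equiv d}t^{d_i}$. It cannot vanish at $\theta$, because $\theta^{d_i}>\theta^d>0$ for every $i$. So $m\mid d$. The parts for the non-zero residue classes then have no positive coefficients, so they are zero. Thus $m$ divides every $d_i$, and $m=1$. \hfill$\square$

\subsection{The proof of Corollary \ref{cor.irred}}
Since $f$ is irreducible and has a root $\theta<1$, we have $f(1)\ne0$. So $\Sigma\subset(0,1)$ by \S\ref{sssect.ore}.

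Let $s\in\Sigma$, and let $f_0$ be the part of $f$ modulo $m_s$ that contains the constant term. By \S\ref{ssect.parts}, $f_0(s)=0$, so $f$ divides $f_0$. Comparing degrees and constant terms gives $f=f_0$. Thus $H_A$ is a series in $t^{m_s}$, which forces $m_s=1$.

The states $\lambda_{s,j}$ are therefore the embeddings $\ev_s$. They are injective, so a non-zero effective class is strictly positive under each of them. The converse is Theorem \ref{thm.main}(4). In the Pisot and Salem cases, $\theta$ is the only root of $f$ in $(0,1)$. \hfill$\square$

\section{Examples}

We will use Piontkovski's criterion \cite[Prop.~3.2]{Pi}, with left and right interchanged. It says that a finitely generated connected graded algebra $R$ is left coherent if it has a graded ideal $J$ such that $J$ is free as a right module and $R/J$ is left noetherian.

\subsection{Global dimension two}
Let $A$ be a coherent domain of global dimension two, with $g$ generators of degree one and at most $g-2$ relations, of any degrees. Then $f=1-gt+\sum_{i\ge2}r_it^i$ with $r_i\ge0$. This polynomial is convex on $[0,\infty)$ and $f(1)<0$. So $\theta$ is a simple root and is the only root in $(0,1]$.

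For $m\ge2$, the part of $f$ modulo $m$ containing the constant term is positive at $\theta$. By \S\ref{ssect.parts} and Corollaries \ref{cor.classes}(a) and \ref{cor.iff}, equation (\ref{eq.SS}) holds for $A$. No regularity is needed.

\subsection{Domains of polynomial growth}\label{ex.poly}
Let $A$ be a domain with $\theta=1$ whose generators have degrees with greatest common divisor $1$. We show that every $p$ with $p(1)>0$ is effective.

The reciprocals of the roots of $f$ are algebraic integers of modulus at most $1$. By Kronecker's theorem, $f$ divides $(1-t^m)^c$ for some $m,c\ge1$. There is also an $n_0$ such that $A_n\ne0$ for $n\ge n_0$. Since $A$ is a domain, $t^a\ge t^b$ whenever $b-a\ge n_0$.

Write $p=p(1)-y$ with $y=\sum_{i=1}^l(t^{a_i}-t^{b_i})$. It suffices to show that $y\le1$. Let $N$ be a large multiple of $m$. For each $i$, the Prouhet--Thue--Morse product
$$
\prod_{h=1}^c\big(1-t^{2^{ic+h}N}\big)
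$$
is zero in $K$. Expanding it writes $1$ as a signed sum of positive powers of $t^N$. No exponent is repeated, either within one sum or for different $i$.

Multiply the $i$-th summand of $y$ by the $i$-th expression for $1$. This gives $y=\sum_\nu(t^{\alpha_\nu}-t^{\beta_\nu})$, where the pairs $\alpha_\nu,\beta_\nu$ lie within a distance independent of $N$ of distinct positive multiples of $N$. If $N$ is large enough we can order the pairs and choose $0=N_0<N_1<\cdots$ so that
$$
N_{\nu-1}+n_0\le\alpha_\nu,\ \beta_\nu\le N_\nu-n_0 .
$$
Then $t^{\alpha_\nu}-t^{\beta_\nu}\le t^{N_{\nu-1}}-t^{N_\nu}$. Summing over $\nu$ gives $y\le1$.

\subsection{Regular algebras of every global dimension}\label{ex.regular}
Let $B$ be regular of global dimension two with $g\ge3$ generators of degree one. Let $A=B[z_1,\dots,z_c]$ with the $z_i$ central of degree one. Then $A$ is regular of global dimension $c+2$, and $f=(1-gt+t^2)(1-t)^c$.

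By \cite[Lemma 3.1 and the proof of Thm.~4.1]{Pi}, $B$ has an ideal $J$ that is free on each side and has noetherian quotient. The ideal $J[z_1,\dots,z_c]$ of $A$ has the same properties, so $A$ is coherent.

Here the whole of $K^+$ can be found: \emph{$p$ is effective if and only if the coefficients of $p/f$ are eventually non-negative.} The condition is clearly necessary, so suppose it holds.

If $p(\theta)\ne0$, the coefficients of $p/f$ eventually have the sign of $p(\theta)$, and Corollary \ref{cor.classes}(c) applies. If $p(\theta)=0$, the irreducible polynomial $1-gt+t^2$ divides $p$. Then either $p=0$ in $K$, or $p/f=p_1/(1-t)^i$ with $1\le i\le c$ and $p_1(1)>0$. In the second case, \S\ref{ex.poly} provides a finitely generated module over the quotient $k[z_1,\dots,z_i]$ of $A$ whose Hilbert function is eventually that of $p/f$. This module is finitely presented over $A$.

\subsection{Arbitrary sets of roots}\label{ex.monomial}
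Let $X_1,\dots,X_r$ be disjoint sets of variables of degree one, with distinct cardinalities $a_1,\dots,a_r\ge2$. Let $A$ be the free algebra on their union modulo the relations $X_iX_j=0$ for $i<j$. The non-zero words are those whose letters have weakly decreasing indices, so $f=\prod(1-a_it)$.

Put $L_j=A/\sum_{i<j}AX_i$, so that $L_1=A$, $L_{r+1}=k$, and $q_{L_j}=\prod_{i<j}(1-a_it)$. A non-zero word of length $n$ beginning with a letter of $X_j$ generates a copy of $L_j(-n)$. The kernel of $A\to L_j$ is therefore a direct sum of copies of the $L_i(-1)$ with $i<j$. By induction $k$ has finite projective dimension.

Let $N$ be a finitely generated graded submodule of a finitely generated free module $F$. Take $n$ larger than the degrees of the generators of both. Let $G_j\subset F_n$ be spanned by the monomials whose first letter has index at least $j$. Choose a basis of $F_n$ that contains a basis of $N_n$ and a basis of each $G_j$.

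A basis vector in $G_j\setminus G_{j+1}$ generates a quotient of $L_j(-n)$. Comparing Hilbert series shows that $F_{\ge n}$ is the direct sum of these $L_j(-n)$. Hence $N_{\ge n}$ and $(F/N)_{\ge n}$ are finite direct sums of modules $L_j(-n)$. So $A$ is coherent, and $K^+$ is generated by the classes $t^nq_{L_j}$. Therefore
$$
\Sigma=\{1/a_l\mid a_l>a_i\text{ for all }i<l\}.
$$
Reordering the $X_i$ does not change $f$. Any set of roots containing $\theta$ arises as $\Sigma$: list the corresponding $X_i$ first, in order of increasing size.

\subsection{A domain with $m_\theta=2$}\label{ex.period}
Let $A=k\langle x,y\rangle[z]$, with $z$ central, $\deg x=\deg y=2$, and $\deg z=1$. This is a domain of global dimension two. It is coherent by the criterion applied to $J=(x,y)$. Here $f=(1-t)(1-2t^2)$ and $\theta=1/\sqrt2$. Since $Ax\cap Ay=0$, we have $\Sigma=\{\theta\}$.

Because $\dim A_{2n}=\dim A_{2n+1}=2^{n+1}-1$, the formula
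$$
\mu(M)=\lim_{n\to\infty}2^{-n}\dim M_{2n+1}
$$
defines a state with $\mu(1)=\mu(t)=2$. It is not a multiple of $\ev_\theta$, so $m_\theta>1$. Theorem \ref{thm.main}(2) then gives $m_\theta=2$. The class $3-4t$ is positive at $\theta$, but no positive multiple of it is effective.

\subsection{A coherent Ore domain of exponential growth}\label{ex.ore}
Let $S=k\langle u,v\rangle/(vu-u^2v)$, the algebra of the Baumslag--Solitar monoid. It is a skew polynomial ring over $k[u]$ for an injective endomorphism, so it is a left Ore domain with basis $\{u^iv^n\}$. Let $A\subset S[z]$ be generated by $x=uz$, $y=vz$, and $z$, graded by the degree in $z$.

Since $x^2y=zyx$, the algebra $A$ is spanned by the words
$$
(x^{\epsilon_1}y)\cdots(x^{\epsilon_n}y)\,x^az^b,\qquad \epsilon_i\in\{0,1\}.
$$
In such a word the exponent of $v$ is $n$ and that of $u$ is $\sum\epsilon_i2^{i-1}+2^na$. So the words are distinct monomials of $S[z]$ and form a basis. Hence $f=(1-t-t^2)(1-t)^2$ and $\theta=\frac12(\sqrt5-1)$.

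The words with $n\ge1$ span the ideal $J=yA\oplus xyA$, and $A/J=k[x,z]$. So $A$ is left coherent. The right module $A/J$ has projective dimension one, and the Koszul complex of $k[x,z]$ then shows that $A$ has global dimension at most three.

Every element of $S$ is carried into $A$ by all large powers of $z$. It follows that $A$ is a left Ore domain, so $\Sigma=\{\theta,1\}$ by \S\ref{sssect.ore}. The class $1-2t^2$ is positive at $\theta$ and negative at $1$. No positive multiple of it is effective.

\subsection{Regular domains of global dimension three}\label{ex.three}
Let $A$ be a coherent regular domain of global dimension three, generated in degree one, with $\theta<1$. The self-duality of the minimal resolution of $k$ gives $f=1-gt+gt^N-t^{N+1}$ for some $N\ge2$. By Descartes' rule its positive roots are $\theta$, $1$, and $\theta^{-1}$.

For $m\ge2$, the part of $f$ modulo $m$ containing the constant term is $1$, $1+gt^N$, or $1-t^{N+1}$. None of these vanishes at $\theta$, so $m_\theta=1$. By \S\ref{sssect.ore} and Corollary \ref{cor.iff}, every class that is positive at $\theta$ is effective if and only if $A$ is not left Ore. We do not know whether such an algebra can be left Ore.

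\end{document}
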